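\documentclass[a4paper,12pt]{amsart}
\usepackage{a4,amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{rems}{Remarks}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\e}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\ov}{\overline}
\newcommand{\ad}{{\rm ad}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\rs}{{\rm rs}}
\newcommand{\SL}{{\rm SL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[The centre of a quantum group at a root of unity]{The centre of a quantum group at a root of unity: rationality and unique factorisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be the centre of the quantised enveloping algebra $U_{\e,\Lambda}(\g)$, where $\g$ is any simple complex Lie algebra, $\Lambda$ is any lattice between the root and weight lattices, and $\e$ is a root of unity of odd or even order $l$ (a few values $l\le6$ are excluded). We show that the field of fractions of $Z$ is rational and we determine the divisor class group of $Z$. For the simply connected form, $Z$ is a unique factorisation domain if and only if $l$ is odd. We deduce that the quantum Gelfand-Kirillov conjecture fails for $U_q(\g)$ when $q$ is transcendental and $\g$ is not of type $A$, $C$ or $G_2$.
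\end{abstract}
\maketitle

\section*{Introduction}

Let $\g$ be a simple complex Lie algebra with root lattice $Q$ and weight lattice $P$, and let $\e$ be a primitive $l$-th root of unity. The centre $Z$ of the simply connected quantised enveloping algebra $U_{\e,P}(\g)$ was described by De Concini, Kac and Procesi \cite{DCKP} for odd $l$ (prime to $3$ in type $G_2$). Tanisaki \cite{Tan} extended the description to the other orders. We are concerned with two conjectures, originally made for odd $l$:
\begin{enumerate}[1.]
\item The field $\Frac(Z)$ is purely transcendental over $\C$.
\item The ring $Z$ is a unique factorisation domain (UFD).
\end{enumerate}
The first is the quantum version of a question of Alev. The second was suggested by Braun and Hajarnavis \cite{BH}, who showed that $Z$ is locally a UFD. For $\g=\mathfrak{sl}_n$, Tange \cite{T1} proved the first for odd $l$ and the second for $l$ a power of an odd prime. Their analogues for enveloping algebras in positive characteristic were proved in \cite{PrT} for type $A$ and in \cite{T2} for reductive groups under the standard hypotheses. In the quantum case we know of no result beyond \cite{T1}.

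We prove both conjectures for all $\g$, and we also settle both questions at even roots of unity and for all forms $U_{\e,\Lambda}(\g)$ with $Q\subseteq\Lambda\subseteq P$. Our only restriction is condition \eqref{eq.order} below. The field of fractions of the centre is always rational (Theorem~\ref{thm.rat}). The divisor class group is given by an explicit formula (Theorem~\ref{thm.cl}). For odd $l$ it is $P/(\Lambda+lP)$. For $\Lambda=P$ it is an elementary abelian $2$-group, which is trivial precisely when $l$ is odd.

In \cite{T1} the first conjecture is presented as a step towards a Gelfand-Kirillov conjecture. For generic $q$ the quantum Gelfand-Kirillov conjecture is known in type $A$, see \cite{FM} and \cite{FH}. Premet \cite{Pr} combined \cite{T2} with a theorem of Colliot-Th\'el\`ene, Kunyavski\u\i, Popov and Reichstein \cite{CKPR} to disprove the classical conjecture outside types $A$, $C$ and $G_2$. In Section~\ref{s.gk} we follow his strategy and disprove the quantum conjecture for the same types and transcendental $q$.

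The spectrum of $Z$ is built from a simple group $G$ by two coverings and a finite quotient. The first covering extracts roots of eigenvalues. We treat it by passing to the Weyl group cover of the regular semisimple set, an idea taken from \cite{T2}. The second extracts square roots of principal minors and has no counterpart for Lie algebras. Our main observation is that, over the big Bruhat cell, it can be absorbed into the conjugation action of a maximal unipotent subgroup.

\section{Preliminaries}

\subsection{Elementary definitions}
Let $\Phi$ be the root system of $\g$, with Weyl group $W$, simple roots $\alpha_1,\dots,\alpha_r$ and fundamental weights $\varpi_1,\dots,\varpi_r$. Let $N$ be the number of positive roots and $\rho$ half their sum. We normalise the invariant form by $(\alpha|\alpha)=2$ for short roots, and put $d_i=(\alpha_i|\alpha_i)/2$ and $d=\max_id_i$. Let $\e$ be a primitive $l$-th root of unity and let $m$ be the order of $\e^2$. As in \cite{Tan} we assume
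\begin{equation}\label{eq.order}
m>d.
\end{equation}
The usual presentation of the quantised enveloping algebra requires $\e^{2d_i}\ne1$ for all $i$. Beyond this, \eqref{eq.order} excludes only $l=4$ in type $G_2$.

For a lattice $Q\subseteq\Lambda\subseteq P$ let $U_\Lambda=U_{\e,\Lambda}(\g)$ be the De Concini-Kac algebra, with generators $E_i$, $F_i$ and $K_\lambda$ ($\lambda\in\Lambda$), and let $Z_\Lambda$ be its centre. The algebra $U_\Lambda$ is graded by weights in $Q$ and is finite over $Z_\Lambda$. It has a filtration whose graded algebra is a skew polynomial algebra in the root vectors over $\C\Lambda$. Consequently $U_\Lambda$ is a domain, its units are the nonzero multiples of the $K_\lambda$, and $Z_\Lambda$ is integrally closed. See \cite[1.7, 1.8]{DCK} and \cite{DCP}.

Let $m_\alpha$ be the order of $\e^{(\alpha|\alpha)}$, put $m_i=m_{\alpha_i}$, and let $l_i$ be the order of $\e^{d_i}$. Put
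$$J=\{i\mid l_i\text{ is even}\}.$$
For $i\in J$ we have $l_i=2m_i$ and $\e^{d_im_i}=-1$. For $i\notin J$ we have $l_i=m_i$ and $\e^{d_im_i}=1$. The set $\Phi'=\{m_\alpha\alpha\mid\alpha\in\Phi\}$ is a root system with Weyl group $W$, simple roots $\alpha_i'=m_i\alpha_i$ and fundamental weights $\varpi_i'=m_i\varpi_i$. It equals $m\Phi$ if $m$ is prime to $d$, and is of the type dual to $\Phi$ otherwise. Let $Q'$ and $P'$ be its root and weight lattices, and put
$$P''=\bigoplus_i\Z\, l_i\varpi_i,\qquad L=\{\gamma\in Q'\mid\e^{(\gamma|\lambda)}=1\text{ for all }\lambda\in\Lambda\}.$$
Then $2P'\subseteq P''\subseteq P'$ and $2Q'\subseteq L\subseteq Q'$.

\subsection{The varieties $X$ and $Y$}\label{ss.XY}
Let $G$ be the simply connected complex group with root system $\Phi'$. Let $T=\Hom(P',\C^\times)$ be a maximal torus, $U_\pm$ the standard maximal unipotent subgroups, and $B=TU_+$. Put $S=\Hom(P,\C^\times)$. Restriction is a $W$-equivariant isogeny $\varphi:S\to T$ of degree $m_1\cdots m_r$. If some $l_i$ is odd, then $4\nmid l$ and $m$ is odd. Hence
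\begin{equation}\label{eq.parity}
J=\{1,\dots,r\}\quad\text{or}\quad\deg\varphi\text{ is odd}.
\end{equation}
Both $S/W$ and $T/W$ are affine spaces, with the orbit sums of the fundamental weights as coordinates. So $S/W\to T/W$ is finite and flat, of degree $\deg\varphi$. By \cite[6.11, 8.1]{St} the adjoint quotient $G\to T/W$ is flat with normal integral geometric fibres. We define
$$X=G\times_{T/W}S/W$$
and write $p:X\to G$ for the projection.

\begin{lem}\label{lem.flat}
Let $V\to V'$ be a faithfully flat morphism of affine schemes of finite type over $\C$ with integral closed fibres. If $V'$ is integral, then so is $V$, and every prime element of $\C[V']$ is prime in $\C[V]$.
\end{lem}
\begin{proof}
The points of $V'$ with geometrically integral fibre form a constructible set. So the generic fibre is integral, and by flatness $\C[V]$ embeds in its coordinate ring. For the last assertion apply this to the hypersurface of $V'$ defined by the prime element.
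\end{proof}

Thus $X$ is integral. It is normal, being flat over $S/W$ with normal fibres.

Let $T^\reg\subseteq T$ be the set where no root takes the value $1$, and put $S^\circ=\varphi^{-1}(T^\reg)$. Since $G$ is simply connected, $W$ acts freely on $T^\reg$, and hence on $S^\circ$. So $S^\circ/W\to T^\reg/W$ is finite \'etale and
\begin{equation}\label{eq.overT}
p^{-1}(T^\reg)=T^\reg\times_{T^\reg/W}S^\circ/W\cong S^\circ .
\end{equation}
The regular semisimple set of $G$ is $G^\rs\cong(G/T\times T^\reg)/W$. Therefore
\begin{equation}\label{eq.rs}
X^\rs:=p^{-1}(G^\rs)\cong(G/T\times S^\circ)/W=G\times^{N_G(T)}S^\circ.
\end{equation}

Let $\Delta_i\in\C[G]$ be the principal minor given by $\Delta_i(u_-tu_+)=\varpi_i'(t)$. The set $\mc O=U_-TU_+$ is the locus where all $\Delta_i$ are nonzero. We define
$$\mc O_J=\{(g,(z_i)_{i\notin J})\mid g\in\mc O,\ z_i^2=\Delta_i(g)\},\qquad Y=\mc O_J\times_{T/W}S/W.$$
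Then $Y$ is \'etale over $X$, and so it is normal.

The adjoint torus $T_\ad=\Hom(Q',\C^\times)$ acts on $X$ and $Y$ by conjugating $g$. We will use the finite groups
$$\Gamma=\Hom(Q'/L,\C^\times)\subseteq T_\ad,\qquad\Sigma=\Hom(P/\Lambda,\C^\times)\subseteq S.$$
Each $\sigma\in\Sigma$ is fixed by $W$, and $\varphi(\sigma)$ is central in $G$. We let $\sigma$ act on $X$ and $Y$ by
\begin{equation}\label{eq.Sigma}
g\mapsto\varphi(\sigma)^2g,\qquad s\mapsto\sigma^2s\quad(s\in S/W),\qquad z_i\mapsto\sigma(\varpi_i')z_i.
\end{equation}
This commutes with the action of $T_\ad$.

\subsection{Coordinates over the big Bruhat cell}
Choose homomorphisms $\SL_2\to G$ for the simple roots, and let $x_i(c)$ and $n_i$ be the images of $\left[\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right]$ and $\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$. Fix a reduced expression $w_0=s_{i_1}\cdots s_{i_N}$ of the longest element and put
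$$\dot w=(n_{i_1}\cdots n_{i_N})^{-1},\qquad\delta_i(g)=\Delta_i(\dot w^{-1}g).$$
Then $B\dot wB$ is the locus where all $\delta_i$ are nonzero. Let $X^\circ$ and $Y^\circ$ be its preimages in $X$ and $Y$, and put $X_0=p^{-1}(\dot wB)$.

Since $u\dot wb=u(\dot wbu)u^{-1}$, the map $(u,y)\mapsto uyu^{-1}$ is an isomorphism $U_+\times\dot wB\to B\dot wB$. The image of $uyu^{-1}$ in $T/W$ depends only on $y$, so
\begin{equation}\label{eq.product}
X^\circ\cong U_+\times X_0.
\end{equation}
In particular $X_0$ is normal and irreducible. Writing $y=\dot wtu'$ with $t\in T$ and $u'\in U_+$, we find
\begin{equation}\label{eq.minors}
\delta_i(uyu^{-1})=\delta_i(y)=\varpi_i'(t),\qquad\Delta_i(uyu^{-1})=\Delta_i(u\dot w)\,\delta_i(y).
\end{equation}

The map $c\mapsto u(c)=x_{i_1}(c_1)\cdots x_{i_N}(c_N)$ from $(\C^\times)^N$ to $U_+$ is birational, see \cite{BZ}. The roots $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha'_{i_k}$ are the positive roots of $\Phi'$. Define $k(i)$ by $\beta_{k(i)}=\alpha_i'$.

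\begin{lem}\label{lem.chart}
The pull-back of $Y^\circ\to U_+$ along $c\mapsto u(c)$ is isomorphic to $X_0\times(\C^\times)^N$. The coordinates on the second factor are obtained from $c_1,\dots,c_N$ by replacing $c_{k(i)}$ by $z_i$ for each $i\notin J$. In particular $Y$ is irreducible.
\end{lem}
\begin{proof}
We first recall why $\Delta_i(u(c)\dot w)$ is a monomial in $c$ (compare \cite{BZ}). A calculation in $\SL_2$ gives $x_i(a)\in U_-\,\alpha_i'^{\vee}(a)\,n_i\,U_-$ for $a\ne0$. As our expression for $w_0$ is reduced, these double cosets multiply to a single one, and
$$u(c)\dot w\in U_-\Big(\prod_k\beta_k^\vee(c_k)\Big)U_+.$$
So $\Delta_i(u(c)\dot w)=c_{k(i)}M_i$, where $M_i$ is a monomial in those $c_k$ for which $\beta_k$ is not simple. By \eqref{eq.minors} the pull-back is defined by the equations $z_i^2=c_{k(i)}M_i\,\delta_i(y)$ for $i\notin J$. The $\delta_i$ are units on $X_0$, so these equations simply express the $c_{k(i)}$ in terms of the other coordinates.

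Finally, $Y\to X$ is \'etale, so every component of $Y$ dominates $X$. We have just seen that the preimage in $Y$ of a dense open subset of $X$ is irreducible.
\end{proof}

\subsection{The centre of the simply connected form}\label{ss.centre}
We recall the results of \cite{DCKP} and \cite[\S\S2--5]{Tan}. We keep the conventions of \cite{DCKP}, which differ from those of \cite{Tan} by Chevalley involutions.

The Harish-Chandra centre $Z_1\subseteq Z_P$ is the specialisation of the centre at generic parameter. The Harish-Chandra projection, followed by $K_{2\lambda}\mapsto\e^{-(2\rho|\lambda)}\lambda$, is an isomorphism $h:Z_1\to\C[S]^W$. Let $u_i\in Z_1$ correspond to the orbit sum of $\varpi_i$. The projection respects the grading of $U_P$ by $P/Q$, so $u_i\in K_{2\varpi_i}U_Q$.

Let $A\subseteq U_P$ be the image of the quantum Frobenius homomorphism. It is spanned by the elements
\begin{equation}\label{eq.monomial}
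y\cdot K_\lambda\cdot K_{-\gamma}x\qquad(\lambda\in P'),
\end{equation}
where $x$ is a monomial of weight $\gamma$ in the $E_\beta^{m_\beta}$ and $y$ is a monomial of weight $-\gamma'$ in the $F_\beta^{m_\beta}$. One has
\begin{equation}\label{eq.signs}
\begin{aligned}
F_jx&=xF_j,&\qquad E_jx&=\e^{(\gamma|\alpha_j)}xE_j,\\
E_jy&=yE_j,&F_jy&=\e^{(\gamma'|\alpha_j)}yF_j,
\end{aligned}
\end{equation}
and these scalars are $\pm1$.

Put $\Omega=U_-\times T\times U_+$ and $\pi(u_-,t,u_+)=u_-t^2u_+\in G$. There is a linear isomorphism $\iota:A\to\C[\Omega]$ which is multiplicative up to sign on the elements \eqref{eq.monomial}. It sends $K_\lambda$ to the character $\lambda$ of $T$, and the outer factors of \eqref{eq.monomial} to functions on the two unipotent factors of $\Omega$. The weight grading corresponds to the conjugation action of $T_\ad$. Put $Z_0=A\cap Z_P$.

\begin{thm}[\cite{DCKP} \S6, \cite{Tan} \S\S4, 5]\label{thm.centre}
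The restriction of $\iota$ to $Z_0$ is a homomorphism of algebras. It maps $Z_0\cap Z_1$ onto $\pi^*(\C[G]^G)$. Multiplication gives an isomorphism $Z_0\otimes_{Z_0\cap Z_1}Z_1\cong Z_P$.
\end{thm}

Let us express this in terms of $Y$. By \eqref{eq.signs}, the element \eqref{eq.monomial} commutes with $K_\mu$, $E_j$ and $F_j$ up to the signs $\e^{(\gamma-\gamma'|\mu)}$, $\e^{(\lambda|\alpha_j)}$ and $\e^{(\lambda-\gamma+\gamma'|\alpha_j)}$ respectively. So $Z_0$ is spanned by the elements \eqref{eq.monomial} with $\lambda\in P''$ and $\gamma-\gamma'\in L$, where $L$ is formed for $\Lambda=P$. The functions on $\Omega$ with $\lambda\in P''$ make up $\C[\mc O_J]$. Hence $Z_0\cong\C[\mc O_J]^\Gamma$.

For $f\in\C[G]^G$, the Harish-Chandra projection of $\iota^{-1}(\pi^*f)$ is obtained from $f|_T$ by replacing each character $\lambda$ by $K_{2\lambda}$. So the image of this element under $h$ is $s\mapsto f(\zeta\varphi(s))$, where $\zeta\in T$ is given by $\zeta(\lambda)=\e^{-(2\rho|\lambda)}$. As $\zeta$ is trivial on $Q'$, it is central in $G$. We remove it by translating the factor $T$ of $\Omega$ by a square root of $\zeta^{-1}$. We arrive at an isomorphism, again denoted by $\iota$,
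\begin{equation}\label{eq.ZP}
\iota:Z_P\stackrel\sim\to\C[Y]^\Gamma\qquad(\Gamma\text{ formed for }\Lambda=P).
\end{equation}
It preserves weights and identifies $Z_1$ with $\C[S/W]$. For $\sigma\in\Hom(P/Q,\C^\times)$, the automorphism of $U_P$ that fixes the $E_i$ and $F_i$ and sends $K_\lambda$ to $\sigma(\lambda)K_\lambda$ corresponds to \eqref{eq.Sigma}.

\subsection{The centre for an arbitrary lattice}

\begin{prop}\label{prop.lattice}
For every $\Lambda$ there is an isomorphism $Z_\Lambda\cong\C[Y]^{\Gamma\times\Sigma}$ which identifies $Z_1^\Sigma$ with $\C[S/W]^\Sigma$.
\end{prop}
\begin{proof}
We have $U_\Lambda=U_P^\Sigma$, and $\Frac(Z_\Lambda)$ is the centre of $\Frac(U_\Lambda)$. Let $x\ne0$ be an element of $Z_\Lambda$ of weight $\gamma$. It commutes with $u_i$ and with $K_{-2\varpi_i}u_i\in U_Q$, hence with $K_{2\varpi_i}$. This gives $\gamma\in Q'$. It also commutes with the $K_\lambda$ for $\lambda\in\Lambda$, so $\gamma\in L$.

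For $\gamma=\sum_ia_i\alpha_i'\in L$ put
$$f^\gamma=\prod_iF_i^{-a_im_i},\qquad\xi^\gamma=\prod_i\iota(F_i^{m_i})^{-a_i}\in\C(Y).$$
Both are $\Sigma$-invariant of weight $\gamma$, and $f^\gamma\in\Frac(Z_\Lambda)$ by \eqref{eq.signs}. Let $E$ be the field of elements of weight zero in $\Frac(Z_\Lambda)$. They commute with all $K_\lambda$, $\lambda\in P$. So $E$ is also the field of elements of weight zero in $\Frac(Z_P)^\Sigma$, and $\iota(E)=\C(Y)^{T_\ad\times\Sigma}$. For a basis $\gamma_1,\dots,\gamma_r$ of $L$ we obtain
$$\Frac(Z_\Lambda)=E(f^{\gamma_1},\dots,f^{\gamma_r}),\qquad\C(Y)^{\Gamma\times\Sigma}=\iota(E)(\xi^{\gamma_1},\dots,\xi^{\gamma_r}).$$
In both cases the generators are algebraically independent, because their weights are linearly independent. Let $\theta$ be the isomorphism between these fields which equals $\iota$ on $E$ and sends $f^{\gamma_k}$ to $\xi^{\gamma_k}$.

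Let $x\in\Frac(Z_\Lambda)$ be a weight vector. The weight of $x^2$ lies in $2Q'$, so $x^2\in\Frac(Z_P)^\Sigma$, and $\theta(x)^2=\pm\iota(x^2)$. As $Z_\Lambda$ and $\C[Y]$ are integrally closed,
$$x\in Z_\Lambda\iff x^2\in Z_P\iff\theta(x)\in\C[Y].$$
Both $Z_\Lambda$ and $\C[Y]^{\Gamma\times\Sigma}$ are spanned by weight vectors, so $\theta$ restricts to the required isomorphism.
\end{proof}

\section{Rationality}

We first show that $Y/(\Gamma\times\Sigma)$ is birational to $X/\Sigma$, and then that $X/\Sigma$ is rational. The following lemma is a standard form of Fischer's theorem.

\begin{lem}\label{lem.fischer}
Let a finite abelian group $H$ act by $\C$-algebra automorphisms on a purely transcendental extension $E=F(x_1,\dots,x_n)$ of a field $F\supseteq\C$. Assume that $F$ and the lines $\C x_j$ are stable. Then $E^H$ is purely transcendental of degree $n$ over $F^H$.
\end{lem}
\begin{proof}
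Let $H_0$ be the kernel of the action on $F$. Then $E^{H_0}=F(y_1,\dots,y_n)$, where the $y_j$ form a basis of the group of $H_0$-invariant Laurent monomials in the $x_j$. The group $H/H_0=\Gal(F/F^H)$ acts on $y_j$ by a character. By Hilbert's Theorem 90 it acts on some $a_j\in F^\times$ by the same character. So $E^H=F^H(y_1/a_1,\dots,y_n/a_n)$.
\end{proof}

\begin{prop}\label{prop.bir}
The fields $\C(Y)^{\Gamma\times\Sigma}$ and $\C(X)^\Sigma$ are isomorphic over $\C(S/W)^\Sigma$.
\end{prop}
\begin{proof}
The subvariety $X_0$ is stable under $T_\ad\times\Sigma$. Put $F=\C(X_0)^{T_\ad}\supseteq\C(S/W)$. For $y=\dot wtu'$ let $v_1(y),\dots,v_r(y)$ be the simple root coordinates of $u'\in U_+$. These are $\Sigma$-invariant functions on $X_0$ whose weights form a basis of $Q'$. So $\C(X_0)=F(v_1,\dots,v_r)$ is purely transcendental of degree $r$ over $F$.

By \eqref{eq.product} and Lemma~\ref{lem.chart}, each of $\C(X)$ and $\C(Y)$ is generated over $\C(X_0)$ by $N$ independent variables, taken from the $c_k$ and the $z_i$. All of them are eigenvectors of $T_\ad\times\Sigma$. Since $\Gamma$ acts trivially on $F$, Lemma~\ref{lem.fischer} shows that both fields in the assertion are purely transcendental of degree $N+r$ over $F^\Sigma$.
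\end{proof}

When $\Phi'\ne m\Phi$ we need two further results from the literature. The first will be used again in Section~\ref{s.gk}.

\begin{thm}[\cite{CKPR} Theorem 0.2]\label{thm.ckpr}
Let $H$ be a connected complex group with simple Lie algebra, acting on itself by conjugation. The extension $\C(H)/\C(H)^H$ is purely transcendental in types $A$ and $C$. It is not purely transcendental if $H$ is not of type $A$, $C$ or $G_2$.
\end{thm}

\begin{thm}[\cite{Ga} Theorem 0.5]\label{thm.rost}
Let $H$ be a quasi-split, simply connected, absolutely almost simple group of absolute rank $\le5$ over a field $k$ of characteristic $0$. Then the Rost invariant $H^1(k,H)\to H^3(k,\Q/\Z(2))$ has trivial kernel.
\end{thm}

\begin{lem}\label{lem.qs}
Let $G$ be of type $F_4$ or $G_2$, let $H$ be generated by $T$ and the long root subgroups, and put $\tilde H=HN_G(T)$. Let $k\supseteq\C$ be a field and let $y\in G(\ov k)$ represent a $k$-point of $G/\tilde H$. Then the $k$-group $yHy^{-1}$ is quasi-split.
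\end{lem}
\begin{proof}
The group $H$ is of type $D_4$ or $A_2$. It is simply connected, since the short coroots generate the coroot lattice. Let $M$ be the standard Levi subgroup of $G$ defined by the short simple roots. Its derived group is $\SL_3$ or $\SL_2$, it has no long roots, and its Weyl group $W_M$ maps isomorphically onto $\tilde H/H$.

The cocycle $\tau\mapsto y^{-1}\tau(y)\in\tilde H(\ov k)$ induces a homomorphism $\psi:\Gal(\ov k/k)\to W_M$. This defines an \'etale $k$-algebra of degree $3$ or $2$. By diagonalising its regular representation we find $x\in M(\ov k)$ such that $x^{-1}\tau(x)$ lies in $N_M(T)$ and represents $\psi(\tau)$ for all $\tau$. Then $H'=xHx^{-1}$ is defined over $k$. So is
$$H'\cap MU_+=x(H\cap MU_+)x^{-1},$$
which is a Borel subgroup of $H'$. Thus $H'$ is quasi-split.

Put $g=yx^{-1}$. The cocycle
$$g^{-1}\tau(g)=x\big(y^{-1}\tau(y)\big)\big(x^{-1}\tau(x)\big)^{-1}x^{-1}$$
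has values in $H'(\ov k)$, and its class becomes trivial in $H^1(k,G)$. The roots of $H'$ are long in $G$, so the inclusion $H'\subseteq G_k$ has Rost multiplier $1$. This means that the Rost invariant of $G_k$ restricts to that of $H'$, see \cite{GMS}. So our class has Rost invariant zero, and it is trivial by Theorem~\ref{thm.rost}. Write $g^{-1}\tau(g)=a^{-1}\tau(a)$ with $a\in H'(\ov k)$. Then $ga^{-1}\in G(k)$ conjugates $H'$ to $yHy^{-1}$.
\end{proof}

\begin{thm}\label{thm.rat}
The field $\Frac(Z_\Lambda)$ is purely transcendental over $\C$.

If $m$ is prime to $d$, then there are a connected group $\ov G$ with Lie algebra $\g$ and an isomorphism $\Frac(Z_\Lambda)\cong\C(\ov G)$ which maps $\Frac(Z_1^\Sigma)$ onto $\C(\ov G)^{\ov G}$.
\end{thm}
\begin{proof}
Put $\Sigma^2=\{\sigma^2\mid\sigma\in\Sigma\}$. By Propositions~\ref{prop.lattice} and~\ref{prop.bir} and by \eqref{eq.rs}, we can identify $\Frac(Z_\Lambda)$ with the function field of
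$$V=(G/T\times S/\Sigma^2)/W$$
in such a way that $\Frac(Z_1^\Sigma)$ becomes $\C(S/\Sigma^2)^W$. Recall that a connected semisimple complex group $\ov G$ with maximal torus $\ov T$ is a rational variety, and that conjugation gives a birational map $\ov G\times^{N_{\ov G}(\ov T)}\ov T\to\ov G$.

Assume that $m$ is prime to $d$. Then multiplication by $m$ is an isomorphism $P\to P'$. It gives a $W$-equivariant isomorphism $S\cong T$ (not to be confused with $\varphi$), under which $\Sigma^2$ becomes a central subgroup of $G$. So $V$ is birational to $\ov G=G/\Sigma^2$, and both assertions follow.

Now assume that $d>1$ divides $m$. Then $|P/Q|\le2$, so $\Sigma^2=1$. There are three cases.

\smallskip\noindent 1. $\g$ is of type $C_r$. In the usual coordinates $P=\Z^r$ and $\Phi'=\{m(\pm e_i\pm e_j),\pm me_i\}$, so $mP=Q'$. Hence $S\cong T_\ad$ equivariantly, and $V$ is birational to the adjoint group of $G$.

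\smallskip\noindent 2. $\g$ is of type $B_r$. Then $G$ is of type $C_r$, so the generic fibre of $G\to T/W$ is rational over $\C(T/W)$ by Theorem~\ref{thm.ckpr}. By base change $\C(V)=\C(X)$ is purely transcendental over $\C(S/W)$, and hence over $\C$.

\smallskip\noindent 3. $\g$ is of type $F_4$ or $G_2$. Let $H$ and $\tilde H$ be as in Lemma~\ref{lem.qs}. The roots of $H$ are the $m\alpha$ with $\alpha\in\Phi$ short, and they span $mQ=mP$. So $S$ is $W$-equivariantly isomorphic to the maximal torus of the adjoint group $H_\ad$. It follows that $V=G\times^{N_G(T)}S$ is birational to $G\times^{\tilde H}H_\ad$, where $\tilde H$ acts by conjugation. In the same way $G$ is birational to $G\times^{\tilde H}H$.

Let $k=\C(G/\tilde H)$ and let $y\in G(\ov k)$ represent the generic point. The generic fibres of these two bundles over $G/\tilde H$ are the simply connected $k$-group $yHy^{-1}$ and its adjoint group. Both are quasi-split by Lemma~\ref{lem.qs}. A quasi-split group that is simply connected or adjoint is $k$-rational. Indeed, its big cell is the product of an affine space and a torus whose character group has a Galois stable basis, namely the fundamental weights or the simple roots. So $\C(V)$ and $\C(G)$ are purely transcendental of the same degree over $k$. Hence $\C(V)\cong\C(G)$, which is rational.
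\end{proof}

\section{Unique Factorisation}

We show that $\C[X]$ and $\C[Y]$ are UFDs and then pass to invariants. We use Nagata's lemma in the following form: a Noetherian domain is a UFD if it becomes one when finitely many prime elements are inverted.

\subsection{The variety $X$}

\begin{lem}\label{lem.X}
$\C[X]$ is a UFD.
\end{lem}
\begin{proof}
The set $X^\rs$ is the preimage of the principal open subset $S^\circ/W$ of the affine space $S/W$. By Lemma~\ref{lem.flat}, $\C[X^\rs]$ is obtained from $\C[X]$ by inverting finitely many prime elements. As $X^\rs$ is smooth, it is enough to show that every line bundle on it is trivial.

Since $G$ is semisimple and simply connected, such a bundle has a $G$-linearisation \cite[\S2]{KKV}. By \eqref{eq.rs} it is then induced from an $N_G(T)$-linearised line bundle on $S^\circ$. The torus $T$ acts trivially on the connected variety $S^\circ$, so it acts on all fibres by a single character. This character is $W$-invariant and therefore trivial. So we have a $W$-linearised bundle on $S^\circ$. It descends to $S^\circ/W$, because $W$ acts freely. Thus the original bundle is pulled back from $S^\circ/W$, where all line bundles are trivial.
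\end{proof}

\subsection{The variety $Y$ and the functions $\delta_i$}
The function $\delta_i$ generates the ideal of the divisor $D_i=\ov{Bw_0s_iB}$ in $G$. This divisor contains $B$. It is the preimage of a Schubert variety, so it is irreducible and normal \cite[Theorem 3.2.2]{BK}.

\begin{lem}\label{lem.delta}
The $\delta_i$ are mutually inequivalent prime elements of $\C[X]$. They are also prime in $\C[Y]$.
\end{lem}
\begin{proof}
The algebra $\C[X]/(\delta_i)$ is finite and flat over $\C[D_i]$. So it embeds in
$$R_1=\C(D_i)\otimes_{\C[G]}\C[X],$$
and we show that $R_1$ is a field. The variety $D_i\cap G^\rs$ is normal and irreducible, and $p^{-1}(D_i\cap G^\rs)$ is a finite \'etale cover of it. Every connected component of this cover surjects onto the base, and therefore meets $p^{-1}(T^\reg)$. The latter is connected by \eqref{eq.overT}. So the cover is connected and normal, hence integral. Thus $R_1$ is a field, of degree $\deg\varphi$ over $\C(D_i)$. The $\delta_i$ are inequivalent because $p$ is surjective and the $D_i$ are distinct.

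Similarly $\C[Y]/(\delta_i)$ is finite and flat of positive rank over $\C[D_i\cap\mc O]$. So it embeds in $R_1\otimes_{\C(D_i)}R_2$, where
$$R_2=\C(D_i)\otimes_{\C[\mc O]}\C[\mc O_J].$$
Since $D_iB=D_i$, we have $D_i\cap\mc O\cong(D_i\cap U_-)\times T\times U_+$. Its preimage in $\mc O_J$ is obtained by replacing $T$ by an isogenous torus, so it is integral. Hence $R_2$ is a field, of degree $2^{r-|J|}$ over $\C(D_i)$. The two degrees are coprime by \eqref{eq.parity}. So $R_1\otimes_{\C(D_i)}R_2$ is a field.
\end{proof}

\begin{prop}\label{prop.Y}
$\C[Y]$ is a UFD. Its units are the nonzero multiples of the $\iota(K_\lambda)$ with $\lambda\in P''$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem.delta} it is enough for the first assertion to show that $\C[Y^\circ]$ is a UFD. Let $U^\circ\subseteq U_+$ be the principal open set where all $\Delta_i(u\dot w)$ are nonzero. The projection $Y^\circ\to U^\circ$ is flat, since $Y^\circ$ is \'etale over $U^\circ\times X_0$. By \eqref{eq.minors} its fibre over a closed point $u$ has coordinate ring
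$$\C[X_0][z_i\mid i\notin J]\big/\big(z_i^2-\Delta_i(u\dot w)\,\delta_i\mid i\notin J\big),$$
where the $\Delta_i(u\dot w)$ are nonzero constants. By Lemmas~\ref{lem.X} and~\ref{lem.delta} no nonempty product of distinct $\delta_i$ is a square in $\C(X)$, nor therefore in its subfield $\C(X_0)$. The ring above is free over $\C[X_0]$, so it is a domain by Kummer theory. By Lemma~\ref{lem.flat}, prime elements of the UFD $\C[U^\circ]$ remain prime in $\C[Y^\circ]$.

Choose $f\ne0$ in $\C[U^\circ]$ such that $c\mapsto u(c)$ is an isomorphism over the set where $f\ne0$. Then $f$ is, up to a unit, a product of prime elements of $\C[Y^\circ]$. By Lemma~\ref{lem.chart}, $\C[Y^\circ][f^{-1}]$ is the coordinate ring of an affine open subset of $X_0\times(\C^\times)^N$. We have $\Cl(X_0)=\Cl(X^\circ)=0$ by \eqref{eq.product} and Lemma~\ref{lem.X}. So $\C[Y^\circ][f^{-1}]$ is a UFD, and Nagata's lemma applies.

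Let $a$ be a unit of $\C[Y]$. This ring is a domain graded by the lattice $Q'$, so $a$ is a weight vector. By \eqref{eq.ZP}, $a^2$ corresponds to a unit of $U_P$, and so it has weight zero. Then $a$ has weight zero and itself corresponds to a central unit of $U_P$. Finally, $K_\lambda$ is central if and only if $\lambda\in P''$.
\end{proof}

\subsection{The theorem}

\begin{thm}\label{thm.cl}
The divisor class group of $Z_\Lambda$ is
$$\Cl(Z_\Lambda)\cong Q'/L\ \oplus\ (\Lambda+2P+P'')/(\Lambda+P'').$$
In particular:
\begin{enumerate}[(i)]
\item $\Cl(Z_P)\cong(\Z/2\Z)^{|J|}$, so $Z_P$ is a UFD if and only if $l$ is odd.
\item If $l$ is odd, then $\Cl(Z_\Lambda)\cong P/(\Lambda+lP)$, so $Z_\Lambda$ is a UFD if and only if $l$ is prime to $[P:\Lambda]$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\Sigma_0$ consist of the elements of $\Sigma$ that are trivial on $2P+P''$. It acts trivially on $Y$ by \eqref{eq.Sigma}. So $Z_\Lambda\cong\C[Y]^H$ for $H=\Gamma\times\Sigma/\Sigma_0$. The character group of $H$ is
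$$\hat H=Q'/L\ \oplus\ (\Lambda+2P+P'')/\Lambda.$$

We claim that the fixed locus in $Y$ of every nontrivial element $(t,\sigma\Sigma_0)$ of $H$ has codimension $\ge2$. Assume that it is not empty. For $\lambda\in P''$ our element multiplies the unit $\iota(K_\lambda)$ by $\sigma(\lambda)$, so $\sigma$ is trivial on $P''$. In particular $\varphi(\sigma)^2=1$.

If $t\ne1$, the fixed locus lies over the centraliser of $t$ in $G$. This has codimension $\ge2$, since roots come in opposite pairs, and $Y\to G$ is flat.

If $t=1$, then $\sigma(2\varpi_i)\ne1$ for some $i$. Put $\varpi_j=-w_0\varpi_i$. Since $\varpi_i+\varpi_j\in Q$, we have $j\ne i$ and $\sigma(2\varpi_j)\ne1$. So the coordinates $u_i$ and $u_j$ of $S/W$ vanish on the fixed locus. As $Y\to S/W$ is flat, the claim is proved.

By the claim, $\C[Y]$ is unramified over $\C[Y]^H$ at all primes of height one. For a UFD with such an action, Samuel's descent theorem \cite[Theorem 16.1]{Fo} gives $\Cl(\C[Y]^H)\cong H^1(H,\C[Y]^\times)$. By Proposition~\ref{prop.Y} there is an exact sequence
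$$1\to\C^\times\to\C[Y]^\times\to P''\to0$$
in which $H$ acts trivially on the outer terms. We have $H^1(H,\C^\times)=\hat H$ and $H^1(H,P'')=0$. So the class group is the cokernel of the map $P''\to\hat H$ which sends $\lambda$ to the character of $\iota(K_\lambda)$. This character is $(0,\lambda+\Lambda)$, and the formula follows.

For $\Lambda=P$, the lattice $L$ consists of the $\sum_ia_i\alpha_i'$ with $a_i$ even for all $i\in J$. Since some $d_i$ equals $1$, the set $J$ is empty if and only if $l$ is odd. This gives (i). If $l$ is odd, then $L=Q'$ and $2P+P''=P$. Moreover $P''=lP$, except possibly in type $G_2$, where $\Lambda=P$. This gives (ii).
\end{proof}

\section{The Gelfand-Kirillov Conjecture}\label{s.gk}

Let $q\in\C$ be transcendental over $\Q$ and let $U_q=U_{q,\Lambda}(\g)$ be the quantised enveloping algebra over $\C$. The quantum Gelfand-Kirillov conjecture (see \cite{AD}, \cite[II.10.4]{BG}, \cite{FH}) predicts an isomorphism of $\C$-algebras
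\begin{equation}\label{eq.gk}
\Frac(U_q)\cong\Frac\big(K\langle x_1,\dots,x_n\rangle/(x_ix_j-q_{ij}x_jx_i\mid i<j)\big)
\end{equation}
for some field $K\supseteq\C$ and some $q_{ij}\in\C^\times$. Often $K$ is required to be purely transcendental and the $q_{ij}$ to be of a special form. We do not require this.

\begin{thm}\label{thm.gk}
If $\g$ is of type $B_r$ $(r\ge3)$, $D_r$ $(r\ge4)$, $E_6$, $E_7$, $E_8$ or $F_4$, then there is no isomorphism \eqref{eq.gk}.
\end{thm}
\begin{proof}
Put $D=\Frac(U_q)$ and assume that \eqref{eq.gk} holds. We reach a contradiction in four steps.

\smallskip\noindent 1. We may assume that $x_ix_j=q^{a_{ij}}x_jx_i$ for a nonsingular antisymmetric integer matrix $(a_{ij})$.

We use the commutator invariant of Alev and Dumas \cite{AD}. Refine the filtration of \cite[1.7]{DCK} by a total ordering of the group $\Lambda$. Taking leading terms is a multiplicative map from $U_q\setminus\{0\}$ to the group of nonzero multiples of monomials in a quantum torus whose commutation constants are integral powers of $q$. It extends to a homomorphism on $D^\times$, which is the identity on $\C^\times$. Hence $q_{ij}=x_ix_jx_i^{-1}x_j^{-1}$ is an integral power $q^{a_{ij}}$. After a monomial change of variables, the radical of $(a_{ij})$ corresponds to a subset of the variables. These are central, and we adjoin them to $K$.

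\smallskip\noindent 2. $K$ is algebraic over the field of fractions of the Harish-Chandra centre $\C[u_1,\dots,u_r]^\Sigma$ of $U_q$.

It is enough to embed the centre of $D$ in $k=\Frac(\C\Lambda)$, which has transcendence degree $r$. Let $M$ be the Verma module of $k\otimes U_q$ with the tautological highest weight. The Shapovalov form is nondegenerate at this weight \cite[1.9]{DCK}. So $M$ is simple with endomorphism ring $k$, and it is faithful over $U_q$.

For $c$ central in $D$, the set $I=\{a\in U_q\mid ac\in U_q\}$ is a nonzero ideal. So $IM=M$, and no nonzero vector is killed by $I$. For $a,a_i\in I$ and $v_i\in M$ we have $a\sum(a_ic)v_i=(ac)\sum a_iv_i$. Therefore $\sum a_iv_i\mapsto\sum(a_ic)v_i$ is a well-defined endomorphism of $M$. This gives a homomorphism of $\C$-algebras from the centre of $D$, which is a field, to $k$.

\smallskip\noindent 3. Passage to a root of unity.

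For each prime $l>3$ choose a primitive $l$-th root of unity $\e_l$ and put $D_l=\Frac(U_{\e_l,\Lambda}(\g))$. Fix a nonprincipal ultrafilter on this set of primes. The corresponding ultrapower of $\C$ is an algebraically closed field with the cardinality of $\C$, in which $(\e_l)_l$ is transcendental over $\Q$. So $\C$ can be embedded in it with $q\mapsto(\e_l)_l$. Sending generators to generators extends this to a ring homomorphism from $U_q$ to the ultraproduct of the $D_l$. It is injective by the PBW theorem. The ultraproduct is a division ring, so $D$ embeds in it.

Fix a finite set of standard generators of $U_q$. They are obtained by division ring operations from the $x_i$ and finitely many elements $c_1,\dots,c_s$ of $K$. Each $c_j$ commutes with the generators and, by Step 2, is a root of a nonzero polynomial over $\C[u_1,\dots,u_r]^\Sigma$. The $u_i$ are defined over $\Q(q)$ and specialise to the elements $u_i$ of Subsection~\ref{ss.centre}.

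These facts and the relations of Step 1 amount to finitely many equations and inequations. By \L o\'s's theorem they hold in $D_l$ for infinitely many $l$. Fix such an $l$ that does not divide $\det(a_{ij})$, and put $\e=\e_l$ and $k_1=\Frac(Z_1^\Sigma)$. Then $D_l$ is generated as a division algebra over $\C$ by central elements $c_j$ that are algebraic over $k_1$ and by nonzero elements $x_1,\dots,x_n$ with $x_ix_j=\e^{a_{ij}}x_jx_i$.

\smallskip\noindent 4. The contradiction.

By Theorem~\ref{thm.rat} the extension $\Frac(Z_\Lambda)/k_1$ is isomorphic to $\C(\ov G)/\C(\ov G)^{\ov G}$. So it has transcendence degree $2N$. As $\ov G$ is connected, $k_1$ is algebraically closed in $\Frac(Z_\Lambda)$, and so all $c_j$ lie in $k_1$.

The field $k_2=k_1(x_1^l,\dots,x_n^l)$ is central in $D_l$. The $k_2$-span of the monomials $x_1^{b_1}\cdots x_n^{b_n}$, $0\le b_i<l$, is a finite dimensional domain containing the $c_j$ and $x_i$, so it equals $D_l$. These monomials are simultaneous eigenvectors for conjugation by the $x_i$. Their systems of eigenvalues are distinct, because $(a_{ij})$ is invertible modulo $l$. So $k_2$ is the centre $\Frac(Z_\Lambda)$ of $D_l$, and $[D_l:k_2]=l^n$.

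On the other hand, $D_l$ has dimension $l^{2N}$ over its centre (\cite[\S3]{DCK}, \cite{DCKP}). So $n=2N$, and the generators $x_1^l,\dots,x_n^l$ must be algebraically independent over $k_1$. Thus $\C(\ov G)/\C(\ov G)^{\ov G}$ is purely transcendental, contrary to Theorem~\ref{thm.ckpr}.
\end{proof}

\begin{rems}\ \\
1. For even $l$ the group $\Cl(Z_P)$ has order $2^r$, unless $l\equiv2\pmod4$ and $\g$ is of type $B_r$, $C_r$ or $F_4$. In those cases its order is $2$, $2^{r-1}$ and $4$ respectively.\\
2. Condition \eqref{eq.parity} is essential in Lemma~\ref{lem.delta}. For $G=\SL_2$ and even $m$, adjoining a square root $z$ of $\Delta_1$ would turn the divisor of $\delta_1$ into $z^2+z^{-2}=s^m+s^{-m}$. This splits into $z+z^{-1}=\pm(s^{m/2}+s^{-m/2})$.\\
3. Theorem~\ref{thm.gk} does not cover types $C$ and $G_2$, or algebraic values of $q$.
\end{rems}

\end{document}
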